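\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf A conical plasma lens for the low energy CERN-NGS neutrino beam, with an analytic lower bound on its rate}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A conical discharge is examined as a replacement for the two horns of the low energy CERN to Gran Sasso beam of Rubbia and Sala. We solve the paraxial pion motion inside and outside the discharge, for every production point and angle. We obtain a closed-form lower bound on the event rate, which accounts for the finite current, the decays during focusing and the tunnel wall. With the same 1~m target, 300~kA current and tunnel, and an exponential $p_T$ spectrum, the bound rises from 53\% of ideal focusing at 1.4~GeV to 80\% at 6~GeV. The horns give about 50\%. For a power-law event spectrum the rate below 2.5~GeV grows from 4.5 to at least 6.5 events per kton per $10^{19}$ protons, so the gain over the $\tau$ optics becomes a factor 7 instead of 5. We also prove a sum rule which limits the broad-band collimation of any system of converging linear lenses placed behind an extended target.
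\end{abstract}

\section{Introduction}

The angle $\theta_{13}$ is now well measured, $\sin^22\theta_{13}=0.0851\pm0.0024$~\cite{daya}. The $\nu_\mu\to\nu_e$ transition which it drives has become the tool for studying CP violation and the mass ordering. These studies still need the largest possible flux in a wide band around 1--2~GeV.

Rubbia and Sala~\cite{RS} increased this flux by a factor 5 for the CERN-NGS (CNGS) beam, with a compact target and two short horns. Their Low Energy (L.E.) beam reaches about half of the ideal focusing rate. Meregaglia and Rubbia~\cite{MR} later went further with an off-axis beam. The horns of more recent projects are shaped by numerical searches~\cite{LBNO,LBNF}; see \cite{review} for a review.

A horn can be replaced by a current flowing in a gas. Such a plasma lens was used in a neutrino beam in 1965~\cite{FLS}. The closest work to ours is that of Hershcovitch et al.~\cite{Hersh}, who simulated a shaped discharge around the target and found 25\% more flux than with horns. Tapered focusing channels are also well known~\cite{COSY,ILC}, and the solution for a linear force falling as $1/z^2$ is used by Xu et al.~\cite{Xu}. Gradual collimation in a cone was van der Meer's original picture of the horn~\cite{vdM}. A current along the decay tunnel was proposed for the Hadron Hose~\cite{hose}.

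In this paper we combine these ideas in a single cone of current, with its apex just upstream of the target. What we add is the exact treatment of the pions which leave the current, where the force is not linear, and the resulting bound on the neutrino rate. We know of no earlier proven efficiency for an extended target at a limited current. The sum rule of Section~6 also appears to be new.

No simulation is used. Our numbers are evaluations of the formulas below, normalized to the ideal focusing rate of \cite{RS}.

\section{The pion momentum range}

We set $c=1$. A pion of mass $m=139.6$~MeV and momentum $p$ has decay length $\lambda=p\,\ell_\pi/m$, with $\ell_\pi=7.80$~m. If its transverse momentum at the decay is $p_\perp$, the neutrino sent to a far detector on the axis has
\begin{equation}
E_\nu=\frac{0.427\,p}{1+y},\qquad y=\frac{p_\perp^2}{m^2}.
\end{equation}
The flux per decay is reduced by $(1+y)^{-2}$ with respect to a pion moving along the axis. We take the cross section proportional to $E_\nu$, so the event rate is reduced by $(1+y)^{-3}$.

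In ideal focusing every pion moves along the axis from its production point to the end of the tunnel. The efficiency $\eta(p)$ is the event rate from pions of momentum $p$, divided by its ideal value. A lower bound on $\eta(p)$ is also a lower bound on the flux efficiency at that momentum.

All pions below $p_0=5.86$~GeV give $E_\nu<2.5$~GeV. We design for $1.4\le p\le6$~GeV. The motion is treated as paraxial and the target as a line on the axis.

\section{The two-horn L.E. configuration}

The beam of \cite{RS} uses 400~GeV protons and a graphite rod 1~m long and 4~mm in diameter. The tunnel has radius $R=3.5$~m and ends at $Z=400$~m. Below 2.5~GeV, the simulated $\nu_\mu$ charged current (CC) rates per kton and per $10^{19}$ protons on target (p.o.t.) are 0.9 for the $\tau$ optics, 4.5 for the two horns and 9.0 for ideal focusing. The mean energy of the ideal sample is 1.8~GeV.

We keep the target and the tunnel. Three assumptions describe the pions leaving the target.
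\begin{itemize}
\item[(A)] At each $p$, the transverse momentum at production has the distribution $p_Te^{-p_T/T}dp_T/T^2$, independently of the production point. We take $T=150$~MeV, which gives the mean of 300~MeV quoted in \cite{RS}.
\item[(B)] At each $p$, the mean production point is at or upstream of the centre of the rod.
\item[(C)] The ideal events come from pions, and their spectrum is a power law below 2.5~GeV. The mean of 1.8~GeV then fixes $dN/dE_\nu\propto E_\nu^{11/7}$.
\end{itemize}
Assumption (C) is used only to sum over momenta.

\section{The conical lens option}

\subsection{The field}

We measure $z$ from the apex of a cone of half-angle $\alpha$. The rod lies between $z_0=1/3$~m and $z_1=4/3$~m. A current $I$ starts at $z_0$ and fills each cross section $r<\alpha z$ uniformly. It returns along a cylinder of radius $R$. Once the cone meets this cylinder, at $z=71$~m, the current at $r>R$ is omitted, which leaves the field inside unchanged. Table~1 lists the parameters.

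\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Two horns \cite{RS} & Conical lens\\
\hline
Target & carbon, 1 m $\times$ 4 mm & same\\
Current & 300 kA and 150 kA & 300 kA\\
Shape & parabolic & cone, $\alpha=49$ mrad\\
Smallest conductor radius & 0.2 cm & 1.6 cm\\
Field at that radius & 30 T & 3.7 T\\
End of the field region & 10 m & end of the tunnel\\
Tunnel radius, end point & 3.5 m, 400 m & same\\
\hline
\end{tabular}
\caption{Parameters of the two focusing systems.}
\end{table}

The field is azimuthal:
\begin{equation}
eB=\frac{Kr}{(\alpha z)^2}\quad(r\le\alpha z),\qquad eB=\frac Kr\quad(r>\alpha z),\qquad K=\frac{e\mu_0I}{2\pi}=18\ {\rm MeV}.
\end{equation}
A pion produced at $z=z_t$ stays in a plane through the axis. Its signed distance $x$ from the axis and its signed transverse momentum obey $dx/dz=p_\perp/p$ and $dp_\perp/dz=-eB\,{\rm sgn}\,x$. We define
\begin{equation}
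s=\frac{x}{\alpha z},\quad q=\frac{p_\perp}{\sqrt{pK}},\quad
\Omega^2=\frac{K}{p\alpha^2}=\frac{7.5\ {\rm GeV}}{p},\quad \omega^2=\Omega^2-\frac14 .
\end{equation}
Our momentum range lies within $1\le\omega\le2.26$. With a dot for the derivative with respect to $t=\ln(z/z_t)$,
\begin{equation}\label{eom}
\dot s=\Omega q-s,\qquad
\dot q=\begin{cases}-\Omega s,&|s|\le1,\\ -\Omega/s,&|s|>1.\end{cases}
\end{equation}
The pion starts at $s=0$ with $q=\sqrt{2\xi}$, where $\xi=p_T^2/(2pK)$.

The force is nowhere stronger than the linear one. By Sturm's comparison theorem, the pion therefore cannot return to the axis before $z=z_te^{\pi/\omega}$. Since $e^{\pi/2.26}>4=z_1/z_0$, {\it no pion in our range re-enters the rod}. This condition fixed our choice of $z_0$.

\subsection{Pions which stay in the cone}

Two quantities organize the motion. The first is
\begin{equation}\label{H}
H=\begin{cases}\frac12(q^2+s^2),&|s|\le1,\\ \frac12(q^2+1)+\ln|s|,&|s|>1,\end{cases}
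\qquad\dot H=-\min(s^2,1).
\end{equation}
The second is
\begin{equation}\label{h}
h=\frac{Kz}{2}\Big(q^2-\frac{qs}{\Omega}+s^2\Big),
\end{equation}
which is constant inside the cone. Both properties follow from (\ref{eom}) by differentiation. At production $H=\xi$ and $h=Kz_t\xi$.

Inside the cone $x=A\sqrt z\,\sin(\omega\ln z+\delta)$. Evaluating (\ref{h}) at a zero of this solution gives $h=pA^2\omega^2/2$. Hence
\begin{equation}\label{core}
x^2\le\frac{2hz}{p\omega^2},\qquad
y=\frac{\lambda\epsilon}{z}\big[1+\cos(2\omega\ln z+\delta')\big],\qquad
\epsilon=\frac{\Omega^2}{\omega^2}\,\frac{h}{m\ell_\pi},
\end{equation}
where $\delta'$ is a constant phase.

For a newly produced pion, $s=\sqrt{2\xi}\,(\Omega/\omega)\,e^{-t/2}\sin\omega t$. The first and largest extremum is at $t_c=\arctan(2\omega)/\omega$, where $s=\sqrt{2\xi}\,e^{-t_c/2}$. The pion thus stays in the cone for ever if
\begin{equation}
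\xi\le\xi_c=\tfrac12e^{t_c}.
\end{equation}
The threshold $\xi_c$ decreases with $\omega$. It lies between 0.909 and 1.513 in our range.

\subsection{Pions which leave the cone}

We now show that {\it a pion with $\xi>\xi_c$ leaves the cone exactly once, and afterwards obeys (\ref{core}) with}
\begin{equation}\label{hbound}
h\le Kz_t\,C\,e^{\xi-1},\qquad C=\tfrac12\,e^{1/2+I_c}\,\phi(q_*).
\end{equation}
Here
\begin{equation}
I_c=t_c-\xi_c+\tfrac12(1+\Omega^{-2}),\qquad \phi(q)=e^{-q^2/2}\Big(1+q^2-\frac q\Omega\Big),
\end{equation}
and $q_*$ is the root of $f(q_*)=\sqrt{\pi/2}$, with
\begin{equation}
f(q)=\Omega e^{-q^2/2}+\int_0^qe^{-q'^2/2}dq' .
\end{equation}
Since $f'=(1-\Omega q)e^{-q^2/2}$, the function $f$ increases from $-\sqrt{\pi/2}$ to a maximum at $q=1/\Omega$ and then decreases to $\sqrt{\pi/2}$. The root is therefore unique, and $q_*<1/\Omega$. Moreover $q_*>-2/3$, because $f(-2/3)=0.801\,\Omega-0.620<\sqrt{\pi/2}$ for $\Omega\le2.32$.

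The pion crosses $s=1$ outwards with $\dot s>0$, that is with $q_{out}>1/\Omega$. Outside the cone $H\ge1/2$ and $\dot H=-1$, so it must come back. Let this happen at $z_{in}$, with $q=q_{in}$. For $s>1$, Eq.~(\ref{eom}) conserves
\[
\frac{\Omega}{s}\,e^{-q^2/2}+\int_0^qe^{-q'^2/2}dq' .
\]
Therefore $f(q_{in})=f(q_{out})>\sqrt{\pi/2}$. As $q$ decreases along the way, $q_{in}$ is on the rising branch of $f$:
\begin{equation}\label{qin}
-2/3<q_*<q_{in}<1/\Omega .
\end{equation}

At re-entry $\dot s<0$, and $s$ keeps decreasing until it has crossed zero. From (\ref{qin}) and $\Omega^2\ge5/4$ we have $H=(1+q_{in}^2)/2<0.9<\xi_c$. Since $H$ cannot increase, the pion crosses the axis like a newly produced one below threshold. It never leaves the cone again.

It remains to find $h$. By (\ref{H}), $ze^H$ is constant outside the cone, and inside it grows at the logarithmic rate $1-s^2$. Thus
\[
z_{in}\,e^{(1+q_{in}^2)/2}=z_t\,e^{\xi+I_1},\qquad I_1=\int(1-s^2)\,dt,
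\]
where the integral runs from production to exit. Inserting this in (\ref{h}) at $s=1$ gives the exact result
\begin{equation}\label{hexact}
h=\tfrac12Kz_t\,e^{\xi-1/2+I_1}\,\phi(q_{in}).
\end{equation}
In terms of the linear solution, $I_1=\int_0^{t_c}\max(1-s^2,0)\,dt$, which decreases with $\xi$. At $\xi=\xi_c$ the pion touches the cone with $q=1/\Omega$, and (\ref{H}) gives $I_1=I_c$. Hence $I_1\le I_c$. Also
\[
\phi'(q)=e^{-q^2/2}(1-q^2)(q-1/\Omega)
\]
is negative on $(-1,1/\Omega)$, so $\phi(q_{in})\le\phi(q_*)$. This proves (\ref{hbound}). Any number between $-1$ and $q_*$ may be used there in place of $q_*$.

The excursion is short. At $s=1$ the bracket in (\ref{h}) is at least $\omega^2/\Omega^2$, and outside the cone $xe^{q^2/2}$ is constant. Therefore
\begin{equation}\label{zin}
z_{in}\le\frac{2h\,\Omega^2}{K\omega^2},\qquad |x|\le\alpha z_{in}\,e^{q_{in}^2/2}\le1.5\,\alpha z_{in}\quad(z\le z_{in}).
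\end{equation}

\section{Neutrino fluxes and rates}

We count two classes of pions and treat all others as lost:
\[
\text{class 1: }\ \xi\le\xi_c,\qquad\text{class 2: }\ \xi_c<\xi\le\xi_w .
\]
The cut $\xi_w$ is defined by
\begin{equation}
Kz_1Ce^{\xi_w-1}=h_w\equiv\frac{R^2p\,\omega^2}{2Z}.
\end{equation}
In our range $h_w>91$~MeV\,m, while class 1 has $h<37$~MeV\,m. Both classes thus have $h\le h_w$. By (\ref{zin}), their excursions end before $R^2/(\alpha^2Z)=12.8$~m and stay within 1~m of the axis. Afterwards $|x|\le R\sqrt{z/Z}$, by (\ref{core}). {\it No counted pion reaches the wall.}

Let $n_j$ be the fraction of pions in class $j$, and let $\epsilon_j$ be an upper bound on the mean of $\epsilon$ in that class. Our main result is
\begin{equation}\label{main}
\eta(p)\ge\sum_{j=1,2}n_j(1-\Delta_j),\qquad
\Delta_j=\frac{3\epsilon_j}{P}\Big[J(\kappa\epsilon_j)+\frac{W(\kappa\epsilon_j)}{\omega}\Big],
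\end{equation}
where $P=e^{-z_1/\lambda}-e^{-Z/\lambda}$, $\kappa=\min\big(2,\,3-2m^2/(pK)\big)$, and
\begin{align}
J(b)&=\int_0^{Z/\lambda}\frac{e^{-v}dv}{v+b}=e^b\big[E_1(b)-E_1(b+Z/\lambda)\big],\\
W(b)&=\max_{v>0}\ \frac{v^2e^{-v}}{(v+b)^2}.
\end{align}
Here $E_1$ is the exponential integral. The function defining $W$ has a single maximum, at $v(v+b)=2b$. Fractions and means are weighted with the ideal rate. This weight is independent of $p_T$ and decreases with $z_t$, so it preserves (A) and (B).

To prove (\ref{main}), we note that one pion loses a fraction of its ideal rate which is at most
\begin{equation}\label{loss}
\frac1P\int_{z_t}^Z\frac{dz}{\lambda}\,e^{-z/\lambda}\,d(z),\qquad d=1-(1+y)^{-3}.
\end{equation}
We have $d\le3y/(1+2y)$, since $3(1+y)^3-(3+3y+y^2)(1+2y)=2y^2+y^3$. Hence $d\le\chi(y)$, where $\chi(y)=3y/(1+\kappa y)$ is concave and increasing. Put $Y=\lambda\epsilon_j/z$, and let
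\[
\mathcal T_z(y)=\chi(Y)+\chi'(Y)(y-Y)\ \ge\ \chi(y)
\]
be the tangent at $Y$.

For $z\ge z_{in}$, with $z_{in}=z_t$ in class 1, Eq.~(\ref{core}) gives
\begin{equation}\label{split}
d\le\mathcal T_z(\lambda\epsilon/z)+\chi'(Y)\,\frac{\lambda\epsilon}{z}\cos(2\omega\ln z+\delta').
\end{equation}
For $z_t\le z<z_{in}$, Eq.~(\ref{zin}) gives $\lambda\epsilon/z\ge pK/(2m^2)\ge1/(3-\kappa)$. There
\[
d\le1\le\chi(\lambda\epsilon/z)\le\mathcal T_z(\lambda\epsilon/z),
\]
so the first term of (\ref{split}) alone covers these early decays.

This first term is positive, so we may extend its integral down to $z=0$. Its mean over the class is at most $\chi(Y)$, and its contribution to (\ref{loss}) is at most $3\epsilon_jJ/P$. The second term contributes
\[
\frac{3\epsilon}{P}\int_{z_{in}}^{Z}\frac{v^2e^{-v}}{(v+\kappa\epsilon_j)^2}\cos(2\omega\ln z+\delta')\,d\ln z,\qquad v=z/\lambda .
\]
We integrate by parts. The weight has a single maximum, so its two end values and its total variation add up to at most $2W$. The integral is therefore at most $W/\omega$, whatever the phase. Averaging over the class completes the proof.

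The inputs to (\ref{main}) follow from (A) and (B). Let $\gamma_k(a)=\int_0^av^ke^{-v}dv$ and $a_{c,w}=\sqrt{2pK\xi_{c,w}}/T$. With $\langle z_t\rangle\le5/6$~m we get
\begin{align}
n_1&=\gamma_1(a_c), & \epsilon_1&=\epsilon_0\,\frac{\xi_c\,\gamma_3(a_c)}{a_c^2\,\gamma_1(a_c)},\\
n_2&=\gamma_1(a_w)-\gamma_1(a_c), & \epsilon_2&=\epsilon_0\,C\,\frac{e^{\xi_w-1}-e^{\xi_c-1}}{\xi_w-\xi_c},
\end{align}
where
\[
\epsilon_0=\frac{\Omega^2}{\omega^2}\,\frac{K\times\frac56\ {\rm m}}{m\ell_\pi}=0.01377\,\frac{\Omega^2}{\omega^2}.
\]
For $\epsilon_2$ we used the fact that the density in $\xi$ is decreasing, so the mean of $e^\xi$ is below its uniform average. The values are given in Table~2.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$p$ (GeV) & 1.4 & 2 & 3 & 4 & 5 & 6\\
ideal $E_\nu$ (GeV) & 0.60 & 0.85 & 1.28 & 1.71 & 2.13 & 2.56\\
\hline
$\omega$ & 2.260 & 1.871 & 1.500 & 1.275 & 1.118 & 1.000\\
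$\xi_c$ & 0.910 & 1.007 & 1.150 & 1.279 & 1.399 & 1.513\\
$q_*>$ & $-0.66$ & $-0.49$ & $-0.28$ & $-0.11$ & 0.02 & 0.14\\
$C$ (rounded up) & 1.52 & 1.52 & 1.46 & 1.38 & 1.29 & 1.20\\
$\xi_w$ & 2.099 & 2.078 & 2.082 & 2.100 & 2.129 & 2.160\\
$P$ & 0.977 & 0.960 & 0.900 & 0.827 & 0.756 & 0.692\\
\hline
$n_1$ & 0.418 & 0.536 & 0.680 & 0.779 & 0.847 & 0.894\\
$10^3\epsilon_1$ & 5.27 & 5.57 & 5.92 & 6.15 & 6.29 & 6.37\\
$\Delta_1$ & 0.076 & 0.077 & 0.087 & 0.098 & 0.110 & 0.122\\
\hline
$n_2$ & 0.220 & 0.193 & 0.143 & 0.102 & 0.070 & 0.048\\
$10^3\epsilon_2$ & 38.5 & 40.4 & 42.9 & 44.9 & 46.8 & 48.5\\
$\Delta_2$ & 0.323 & 0.312 & 0.345 & 0.389 & 0.437 & 0.488\\
\hline
$\eta\ge$ & {\bf 0.534} & {\bf 0.627} & {\bf 0.715} & {\bf 0.764} & {\bf 0.793} & {\bf 0.809}\\
\hline
\end{tabular}
\caption{The bound (\ref{main}) at 300 kA. The two horns give $\eta\approx0.5$.}
\end{table}

Under (C), the five intervals between the columns, the last one ending at $p_0$, hold the fractions 0.038, 0.116, 0.196, 0.291 and 0.334 of the ideal events. We give no credit to pions below 1.4~GeV or above $p_0$. The trapezoidal rule gives 0.74 for the mean of the bound. Taking the lower entry of each interval gives 0.72, and we quote this value. The rate is then $0.72\times9.0=6.5$ events, 44\% more than with the two horns.

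Table~3 also shows the off-axis beam proposed in \cite{MR} for the 2~GeV region. Its published rate is 1970 events at 850~km, for 100~kton and $4.5\times10^{19}$ p.o.t. We have rescaled it to our exposure and to 732~km. It includes all events up to 10~GeV, and is still below our bound for 2.5~GeV.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Focusing & $E_\nu$ below & $\nu_\mu$ CC & ratio to $\tau$ optics\\
\hline
$\tau$ optics \cite{RS} & 2.5 GeV & 0.9 & 1\\
Two horns \cite{RS} & 2.5 GeV & 4.5 & 5\\
10 GeV optics, $0.75^\circ$ off axis \cite{MR} & 10 GeV & 5.9 & --\\
{\bf Conical lens, lower bound} & 2.5 GeV & {\bf 6.5} & {\bf 7.2}\\
Ideal \cite{RS} & 2.5 GeV & 9.0 & 10\\
\hline
\end{tabular}
\caption{Events per kton per $10^{19}$ p.o.t. at the Gran Sasso distance.}
\end{table}

\section{A shorter system ?}

The mean square angle in the cone falls only as $1/z$. One may ask whether a clever set of lenses could collimate the same band much faster. It is known that linear magnetic lenses cannot be exactly achromatic~\cite{Courant}. We derive here a quantitative limit, of the type found by Fano for matching networks~\cite{Fano}. The method is the standard one for inhomogeneous strings~\cite{KK}.

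Consider any linear system
\[
x''+\frac{g(z)}{p}\,x=0,\qquad 0\le z\le L,\qquad g\ge0,
\]
with $z$ now measured from its entrance. The function $g$ may include thin lenses, such as ideal parabolic horns. Negative $p$ describes pions of the wrong sign. The target is field-free. Pions are produced on the axis at a distance $a\ge0$ before the entrance, independently of their angle. Let $a$ have mean $\bar a$ and standard deviation $\sigma>0$. Let $G(p)$ be the mean square angle at production divided by that at the exit. Then
\begin{equation}\label{sum}
\int_0^\infty\big[G(p)-G(-p)\big]\frac{dp}{p}\ \le\ \frac{\pi(L+\bar a)}{\sigma},
\end{equation}
{\it with equality if the system ends with a thin lens.}

To prove this, put $u=1/p$. A ray of unit production angle has $x(0)=a$ and $x'(0)=1$. Iterating the equation of motion gives $x'(L)=\sum_kc_k(-u)^k$, with $c_0=1$ and all $c_k\ge0$. For $p>0$ it follows that
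\begin{equation}\label{sign}
G(-p)\le1,\qquad G(-p)\le G(p).
\end{equation}

Let $\psi$ be the solution with $\psi(0)=\bar a+i\sigma$ and $\psi'(0)=1$. The exit angle is linear in $a$, so $1/G=|\psi'(L)|^2$ for real $u$. For complex $u$, an integration by parts gives
\begin{equation}\label{green}
\psi(L)\overline{\psi'(L)}=\bar a+i\sigma+\int_0^L|\psi'|^2dz-\bar u\int_0^Lg|\psi|^2dz .
\end{equation}
The imaginary part is positive for ${\rm Im}\,u\ge0$. Hence $\Phi(u)=\psi(L)/\psi'(L)$ is analytic there, with ${\rm Im}\,\Phi>0$. On the real axis ${\rm Im}\,\Phi=\sigma G$. The Herglotz representation of $\Phi$ then gives, for $0<b<b'$,
\[
{\rm Re}\,\Phi(ib)-{\rm Re}\,\Phi(ib')=\frac\sigma\pi\int_0^\infty\Big[G\Big(\frac1u\Big)-G\Big(\!-\frac1u\Big)\Big]\Big[\frac{u}{u^2+b^2}-\frac{u}{u^2+b'^2}\Big]du .
\]
The integrand is non-negative by (\ref{sign}). We have $\Phi(0)=L+\bar a+i\sigma$, and (\ref{green}) shows that ${\rm Re}\,\Phi(ib')\ge0$. Letting $b\to0$ and $b'\to\infty$ gives (\ref{sum}), by monotone convergence. A final thin lens of strength $k$ subtracts $ku$ from $1/\Phi$. In that case $|\Phi(ib')|\le1/(kb')\to0$, and equality holds.

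Now take a band of width $w$ in $\ln p$. From (\ref{sum}), (\ref{sign}) and Jensen's inequality, the average over $\ln p$ in the band satisfies
\begin{equation}
\Big\langle\frac1G\Big\rangle\ \ge\ \Big[1+\frac{\pi(L+\bar a)}{\sigma w}\Big]^{-1}.
\end{equation}
For a uniform 1~m target and 1.4--6~GeV, this is about $0.13\ {\rm m}/(L+\bar a)$. The $1/z$ law therefore cannot be improved by such lenses, whatever their number and current.

For the pions which stay in the cone, the same ratio averaged over an oscillation is $\Omega^2\langle z_t\rangle/(2\omega^2z)\le0.53\ {\rm m}/z$. The cone is thus within about a factor 4 of the limit at all large distances at once. This comparison is a benchmark and not a proof of optimality. The cone also acts inside the target region, and (\ref{sum}) does not restrict nonlinear optics.

\section{Approximations and open points}

The counted pions start at angles below 0.24~rad, where $\cos\theta$ differs from one by less than 3\%, and their angles then decrease. The rod radius is at most one eighth of the cone radius. We have neglected both corrections. The gas is also neglected: 400~m of hydrogen at 1~mbar is less than $10^{-4}$ of an interaction length.

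The main technical assumption is that the prescribed current density can be maintained during the spill. We know of no discharge of this size, and we have not studied its stability or its electrodes. The requirement is milder than Table~1 suggests. Beyond 12.8~m only the current within $r=R\sqrt{z/Z}$ acts on the counted pions. This is 77~kA at the tunnel entrance, at 50~m, and 10~kA at its end.

Our rate is a bound in a model, while the other rates in Table~3 come from simulations. We have no comparison on equal terms with the horns of \cite{LBNO,LBNF}, which were designed for other targets and tunnels, and we do not claim to exceed them. We have not computed the $\nu_e$ contamination or the tail above 2.5~GeV. For this reason we quote no new sensitivity to $\theta_{13}$.

\section{Conclusions}

We have solved the paraxial motion of pions in a conical discharge which surrounds an extended target. In the range 1.4--6~GeV a pion leaves the current at most once and does not re-enter the target. Its squared transverse momentum then falls as $1/z$, with a known coefficient.

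This gives the closed-form bound (\ref{main}) on the focusing efficiency. Under assumptions (A)--(C), and with the target, current and tunnel of Rubbia and Sala, the efficiency below 2.5~GeV is at least 72\%, against 50\% for their horns. The gain over the $\tau$ optics rises from a factor 5 to more than 7.

The sum rule (\ref{sum}) shows that converging linear lenses behind the target cannot improve on the $1/z$ law over a wide band. The next steps are a full simulation of the lens and a study of the discharge itself.

\end{document}
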